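\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CM}{\textup{\textsc{AreaMeasure}}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\SP}{\mathsf{\#P}}
\newcommand{\PSP}{\mathsf{P}^{\mathsf{\#P}}}
\newcommand{\Sig}{\Sigma^{\mathrm p}}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Christoffel--Minkowski problem]
{The intermediate Christoffel--Minkowski problem\\ lies outside the polynomial hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which measures on the sphere are $k$-th area measures of convex bodies in $\R^n$?
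This is the \emph{Christoffel--Minkowski problem}, solved long ago for $k=1$ and $k=n-1$.
We prove that for $n^\varepsilon\le k\le n-2$ it has no answer that can be checked in the
polynomial hierarchy, unless the hierarchy collapses. This holds already for symmetric
measures with constant density on each of an explicit list of cones. The proof uses the
\emph{Hessian of the volume} to turn an existence test for convex bodies into a
certificate for the number of linear extensions of a poset.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
A convex body in $\R^n$ has $n-1$ nontrivial \emph{area measures} $S_1,\dots,S_{n-1}$.
They live on the unit sphere, and they record the elementary symmetric functions of the
principal radii of curvature. Each of them determines a full-dimensional body up to
translation. The classical existence problem is to say which measures arise.

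At the two ends of the list the answer is known. For $S_{n-1}$ it is Minkowski's theorem,
and for $S_1$ it is the solution of Christoffel's problem, see \S\ref{ss:ends}. The orders
in between form the \emph{intermediate Christoffel--Minkowski problem}. Here there are
sufficient conditions for smooth data, and complete answers for bodies of revolution.
The general case has resisted a comparable solution, even for polytopes, see
\S\ref{ss:middle}.

We show that there is a reason for this. Under a standard assumption in computational
complexity, the area measures of polytopes admit no efficiently checkable characterization
in a wide range of intermediate orders. Allowing certificates, or any fixed number of
alternating quantifiers, does not help.

\subsection{Christoffel--Minkowski problem}
The $k$-th area measure of a polytope $K\subset\R^n$ is
\begin{equation}\label{eq:area}
S_k(K)\,=\,\sum_{F}\,\vol_k(F)\,\lambda_{N(K,F)}\,.
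\end{equation}
The sum is over the $k$-dimensional faces of $K$, the cone $N(K,F)$ is the normal cone
of $F$, and $\lambda_\sigma$ is the spherical Lebesgue measure on $\sigma\cap\Sph^{n-1}$.
This suggests the discrete form of the problem. A \emph{polyhedral measure of order $k$}
is a finite sum
\begin{equation}\label{eq:poly}
\mu\,=\,\sum_\sigma\, q_\sigma\,\delta(\sigma)\,\lambda_\sigma\,,
\end{equation}
where the $\sigma$ are rational cones of dimension $n-k$ and the \emph{weights} $q_\sigma$
are positive rational numbers. The factor $\delta(\sigma)$ is a lattice normalization which
makes the weights of rational polytopes rational, see \S\ref{ss:defarea}.

For a function $k=k(n)$, denote by $\CM_k$ the following decision problem. The input is a
polyhedral measure $\mu$ of order $k$ in $\R^n$, with all cones and weights written out.
The question is whether $\mu=S_k(K)$ for some convex body $K$. We call a set or a measure
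\emph{unconditional} if it is invariant under all sign changes of coordinates.

\begin{thm}[Main theorem]\label{t:main}
Fix $r\ge2$. Then $\CM_{n-r}$ is not in $\PH$, unless $\PH$ collapses. More precisely,
for every $m\ge1$,
\[
\CM_{n-r}\in\Sig_m\quad\Longrightarrow\quad \PH=\PSP=\Sig_m\,.
\]
The same holds if correct answers are required only for unconditional measures whose cones
are generated by vectors of the form $\pm e_i$ and $\pm e_i\pm e_j$.
\end{thm}

The bound $r\ge2$ cannot be relaxed. For $r=1$ the measure is a list of weighted points,
and Minkowski's conditions are checked by linear algebra. For $r=2$ the measure is a
weighted graph drawn on the sphere, and the theorem already applies.

Observe that nothing in the input is compressed. The body is not given, and we are not
asked to find it. The theorem concerns only its existence. If solvability always had a
short proof, we would have $\PH=\NP$. If unsolvability always had a short proof, such as
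a violated inequality that is easy to evaluate, we would have $\PH=\Sig_2$.

\subsection{Other orders}
The order does not have to be close to the dimension. Call a function $k=k(n)$
\emph{intermediate} if it is computable in time polynomial in $n$, and if for some
$\varepsilon>0$ we have $n^\varepsilon\le k(n)\le n-2$ for all large $n$.
Examples are $\lfloor n/2\rfloor$ and $\lceil\sqrt n\,\rceil$.

\begin{thm}\label{t:orders}
Let $k$ be intermediate and let $m\ge1$. If $\CM_k\in\Sig_m$, then $\PH=\PSP=\Sig_m$.
\end{thm}

\subsection{Partial answers}
One might hope for better luck with a smaller class of bodies, or with a condition that is
merely sufficient. The next result closes off both routes.

\begin{thm}\label{t:sandwich}
Let $k$ be intermediate, and let $\cL$ be a set of polyhedral measures of order $k$, such that:
\begin{enumerate}
\item[(i)] $\cL$ contains $S_k(K)$ for every unconditional polytope $K$ of dimension
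greater than $k$ with vertices in $\{0,\pm1\}^n$;
\item[(ii)] every measure in $\cL$ is the $k$-th area measure of a convex body.
\end{enumerate}
If $\cL\in\Sig_m$ for some $m\ge1$, then $\PH=\PSP=\Sig_m$.
\end{thm}

For example, $\cL$ can be the set of polyhedral area measures of centrally symmetric
bodies, or of lattice polytopes. Put differently, every sufficient condition in $\PH$ must
miss some very simple polytopes, unless $\PH$ collapses.

\subsection*{Structure of the paper}
Section~\ref{s:def} fixes the notation. Section~\ref{s:hist} reviews earlier work and
states the published theorems that we use. In Section~\ref{s:road} we state three lemmas
and derive all of the results above from them. The lemmas are proved in
Sections~\ref{s:skel}--\ref{s:posets}. Section~\ref{s:fin} discusses the limits of the
results and some open problems.

\section{Definitions and notation}\label{s:def}

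\subsection{Faces and cones}
A \emph{convex body} is a nonempty compact convex set, of any dimension. For a polytope
$K\subset\R^n$ and $u\in\R^n$, let $F(K,u)$ be the face on which $\ip{u}{\cdot}$ is
maximal. The \emph{normal cone} of a face $F$ is $N(K,F):=\{u: F\subseteq F(K,u)\}$.
It has dimension $n-\dim F$, and its faces are the normal cones of the faces containing $F$.
\emph{Facets} and \emph{ridges} are faces of dimension $\dim K-1$ and $\dim K-2$.
We write
\[
\mathrm{Sk}_k(K)\,:=\,\{u\in\R^n:\dim F(K,u)\ge k\}
\]
for the union of the normal cones of all $k$-faces.

\subsection{Area measures}\label{ss:defarea}
Formula \eqref{eq:area} extends to all convex bodies by weak continuity, see
\cite[Ch.~4]{Sch}. Our normalization differs from the usual one by the factor
$\binom{n-1}{k}$. This does not affect the problem, because $S_k(tK)=t^kS_k(K)$ for $t>0$.
If $\dim K<k$, then $S_k(K)=0$. If $\dim K=k$, then $S_k(K)=\vol_k(K)\,\lambda_E$, where
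$E$ is the orthogonal complement of the affine hull of $K$.

For a rational cone $\sigma$, let $\delta(\sigma)\ge1$ be the covolume of the lattice
$\Z^n\cap\sigma^\perp$. It equals the covolume of $\Z^n\cap\operatorname{span}\sigma$, and
$\delta(\sigma)^2$ is an integer computable in polynomial time. In the input
\eqref{eq:poly}, each cone is given by integer generators, and all numbers are in binary.

\subsection{Facet and ridge volumes}\label{ss:defW}
Let $P\subset\R^d$, $d\ge3$, be a $d$-dimensional polytope given by
\[
\ip{u_i}{x}\le h_i\,,\qquad 1\le i\le p,
\]
where the inequalities define distinct facets $F_1,\dots,F_p$. The normals $u_i$ need not
be unit vectors. Define a vector $f(P)=(f_i)$ and a symmetric matrix $W(P)=(w_{ij})$ by
\[
f_i:=\frac{\vol_{d-1}(F_i)}{\|u_i\|}\,,\qquad\quad
w_{ij}:=\frac{\vol_{d-2}(F_i\cap F_j)}{\|u_i\wedge u_j\|}\quad\text{if $F_i\cap F_j$ is a ridge.}
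\]
For all other $i\ne j$, let $w_{ij}:=0$. The diagonal entries are
\begin{equation}\label{eq:diag}
w_{ii}\,:=\,-\,\frac1{\|u_i\|^2}\,\sum_{j\ne i}\,w_{ij}\,\ip{u_i}{u_j}.
\end{equation}

\subsection{Posets}
Let $\Pi=(X,\prec)$ be a poset with $|X|=d$ elements, and let $e(\Pi)$ be its number of
linear extensions. The \emph{height} of $\Pi$ is the largest size of a chain. We write
$\Pi-x$ for the subposet on $X\smallsetminus\{x\}$. Define
\[
P(\Pi)\,:=\,\Big\{\,y\in\R^X:\ \sum_{a\in C}|y_a|\le1\ \text{ for every chain } C\,\Big\}.
\]
The part of $P(\Pi)$ in the nonnegative orthant is the \emph{chain polytope}. By Stanley's
theorem \cite{Sta}, the chain polytope has vertices in $\{0,1\}^X$ and volume $e(\Pi)/d!$.
Hence $P(\Pi)$ is unconditional, has vertices in $\{0,\pm1\}^X$, and
\begin{equation}\label{eq:stanley}
\vol_d P(\Pi)\,=\,\frac{2^d\,e(\Pi)}{d!}\,.
\end{equation}
It is known as the \emph{enriched chain polytope} \cite{OT}.

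\subsection{Complexity}
We use the standard classes $\NP=\Sig_1$, $\coNP$, $\Sig_m$, $\PH$ and $\SP$, see \cite{AB}.
For $m\ge1$, the class $\Sig_m$ is closed under polynomially bounded existential quantifiers
and under conjunctions of polynomially many instances. \emph{Toda's theorem} \cite{Toda}
states that $\PH\subseteq\PSP$.

\section{Background and historical overview}\label{s:hist}

\subsection{The extreme orders}\label{ss:ends}
A measure that is not concentrated on a great subsphere is an area measure of order $n-1$
if and only if its barycenter is at the origin. This is due to Minkowski for discrete
measures, and to Alexandrov and to Fenchel and Jessen in general, see \cite[\S8.2]{Sch}.

The problem for $k=1$ goes back to Christoffel (1865), and was solved by Firey \cite{Fir68}
and Berg \cite{Berg}. Schneider \cite{Sch77} gave a separate answer for polytopes. The cones
must be the walls of a complete fan, and the weights must satisfy a \emph{balancing
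condition} around each cone of codimension two. Thus at both extreme orders the equations
on the weights are linear.

\subsection{The intermediate orders}\label{ss:middle}
For $1<k<n-1$ we refer to the survey in \cite[\S8.4]{Sch}. Firey \cite{Fir70} solved the
problem for smooth bodies of revolution, and the regularity assumptions were recently
removed in \cite{BHO,MU}. Guan and Ma \cite{GM} found a sufficient condition for smooth
densities, see also \cite{STW}.

Goodey and Schneider \cite{GS} showed that a sum of two intermediate area measures need not
be an area measure of the same order. So linear conditions cannot suffice. The same paper
identifies the bodies whose area measures are polyhedral.

\begin{thm}[Goodey--Schneider \cite{GS}, see also {\cite[\S4.5]{Sch}}]\label{t:GS}
Let $1\le k\le n-1$, and let $K\subset\R^n$ be a convex body with $\dim K\ge k+1$. If the
support of $S_k(K)$ is covered by finitely many linear subspaces of dimension $n-k$, then
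$K$ is a polytope.
\end{thm}

\subsection{Hessian of the volume}
The matrix $W(P)$ is the Hessian of the volume as a function of $h_1,\dots,h_p$.
Translations of $P$ give vectors in its kernel. For simple polytopes, it is a classical
step in Alexandrov's proof of the Alexandrov--Fenchel inequality that there are no others.
Our polytopes are far from simple, and we need the general statement. It rests on Bol's
equality conditions for Minkowski's quadratic inequality.

\begin{thm}[Izmestiev \cite{Izm}]\label{t:Izm}
For every $d$-dimensional polytope $P\subset\R^d$ as in \S\ref{ss:defW}, the matrix $W(P)$
has corank exactly $d$. Its kernel consists of the vectors
$\big(\ip{u_1}{v},\dots,\ip{u_p}{v}\big)$, where $v\in\R^d$.
\end{thm}

\subsection{Complexity aspects}\label{ss:cc}
Brightwell and Winkler \cite{BW} proved that computing $e(\Pi)$ is $\SP$-complete. We need
a refinement which keeps the number of facets of $P(\Pi)$ polynomial.

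\begin{thm}[Dittmer--Pak \cite{DP}]\label{t:DP}
Computing $e(\Pi)$ for posets of height two is $\SP$-complete under polynomial time Turing
reductions.
\end{thm}

The closest result on Minkowski type problems is by Gritzmann and Hufnagel \cite{GH}.
They proved that \emph{reconstructing} a polytope from its facet normals and facet volumes
is $\SP$-hard in unbounded dimension. In their setting, existence is trivial to decide.
We know of no earlier hardness result for the existence of a body with a given area measure.

Chan and Pak \cite{CP1,CP2} showed that several equality problems are not in $\PH$ unless
$\PH$ collapses, among them equality in the Alexandrov--Fenchel inequality. We use their
notion of a description in the polynomial hierarchy, and two of their techniques.
The first is to guess a count, verify it with the oracle, and apply Toda's theorem.
The second is to recover $e(\Pi)$ as a telescoping product of ratios $e(\Pi)/e(\Pi-x)$.

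The obstacle in our setting is that the oracle says only that \emph{some} body has the
guessed face volumes. It does not say that this body is the one we care about.
Lemma~\ref{l:ver} below removes this obstacle.

\section{Proof roadmap}\label{s:road}

\subsection{What the support determines}
The first lemma confines any solution to a finite-dimensional family.

\begin{lemma}[Skeleton lemma]\label{l:skel}
Let $K\subset\R^n$ be a polytope, and let $1\le k<\dim K$. Suppose $K'$ is a convex body
such that $S_k(K')$ and $S_k(K)$ have the same support. Then $K'$ is a polytope, and the
faces of dimension at least $k$ have the same set of normal cones in $K$ and in $K'$.
In particular, $K$ and $K'$ have parallel affine hulls and the same facet normals.
\end{lemma}

We prove Lemma~\ref{l:skel} in Section~\ref{s:skel}. Note that $K'$ can still differ from
$K$, even combinatorially.

\subsection{Verification lemma}
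The area measure of a prism over $P$ displays the facet volumes and the ridge volumes of
$P$ side by side. Together they form a linear system for the numbers $h_i$, and this lets
us identify the unknown body.

\begin{lemma}[Verification lemma]\label{l:ver}
Fix $r\ge2$. There is a nondeterministic polynomial time algorithm with the following
properties. The input is an unconditional $d$-dimensional polytope $P$, $d\ge3$, with
vertices in $\{0,\pm1\}^d$, given by its facet inequalities $\ip{u_i}{x}\le h_i$ with
integer coefficients, and an integer $n\ge d+r-1$ in unary. On each branch the algorithm
either rejects, or outputs a positive rational vector $\tilde f$ and a polyhedral measure
$\mu$ of order $k=d-1$ in $\R^n$. Moreover:
\begin{enumerate}
\item[(a)] on some branch, $\mu=S_k(K)$ for $K=P\times[-1,1]^{r-1}\times\{0\}\subset\R^n$;
\item[(b)] if $\mu$ is the $k$-th area measure of a convex body, then $\tilde f$ is a
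positive multiple of $f(P)$;
\item[(c)] $\mu$ is unconditional, and its cones are generated by vectors $u_i$ and $\pm e_j$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{l:ver} in Section~\ref{s:ver}.

\subsection{Linear extensions from facet volumes}
Part (b) gives $f(P)$ only up to a scalar. The last lemma shows that this is enough.

\begin{lemma}\label{l:ratio}
Let $\Pi=(X,\prec)$ be a poset of height at most two on $d\ge3$ elements. The facets of
$P(\Pi)$ are given by the inequalities $\ip{u_i}{y}\le1$, where $u_i$ runs over the vectors
$\pm e_a\pm e_b$ for $a\prec b$, and $\pm e_c$ for isolated elements $c$.
For every $x\in X$, we have
\begin{equation}\label{eq:ratio}
\frac{e(\Pi)}{e(\Pi-x)}\ =\ \frac{\sum_i f_i}{\sum_i |\ip{u_i}{e_x}|\,f_i}\,,
\qquad\text{where } (f_i)=f\big(P(\Pi)\big).
\end{equation}
\end{lemma}

We prove Lemma~\ref{l:ratio} in Section~\ref{s:posets}.

\subsection{Assembling the proof}
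The lemmas combine into a certificate for $e(\Pi)$.

\begin{prop}\label{p:cert}
Fix $r\ge2$, and an intermediate function $k$ such that $k(n)\le n-r$ for all large $n$.
There is a nondeterministic polynomial time algorithm which takes a poset $\Pi$ of height
at most two, and on each branch either rejects or outputs an integer $E$ and a list of
polyhedral measures of order $k$. Moreover:
\begin{enumerate}
\item[(a)] on some branch, each listed measure is $S_k(K)$ for an unconditional polytope
$K$ of dimension $k+r$ with vertices in $\{0,\pm1\}^n$;
\item[(b)] if all listed measures are $k$-th area measures of convex bodies, then $E=e(\Pi)$;
\item[(c)] all listed measures are unconditional, with cones generated by vectors
$\pm e_i$ and $\pm e_i\pm e_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose integers $c$ and $n_0$ such that $\max\{2,n^{1/c}\}\le k(n)\le n-r$ for all
$n\ge n_0$. Let $x_1,\dots,x_N$ be the elements of $\Pi$. Put $n:=N^c+n_0$ and $d:=k(n)+1$.
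Then $d\ge3$, $d>N$ and $n\ge d+r-1$.

Let $\Pi_j$ be the subposet on $x_1,\dots,x_j$, and let $\Pi_j^+$ be obtained from $\Pi_j$
by adding $d-j$ isolated elements. We have
\[
e(\Pi_j^+)=\frac{d!}{j!}\,e(\Pi_j)\qquad\text{and}\qquad
e(\Pi_j^+-x_j)=\frac{(d-1)!}{(j-1)!}\,e(\Pi_{j-1}),
\]
where $e(\Pi_0)=1$. Therefore,
\begin{equation}\label{eq:tele}
e(\Pi)\,=\,\prod_{j=1}^N\ \frac jd\cdot\frac{e(\Pi_j^+)}{e(\Pi_j^+-x_j)}\,.
\end{equation}

By Lemma~\ref{l:ratio}, each polytope $P(\Pi_j^+)$ has an explicit list of $O(d^2)$ facets.
Run the algorithm of Lemma~\ref{l:ver} on each of them, and reject if any run rejects.
Otherwise we obtain measures $\mu_1,\dots,\mu_N$ and vectors
$\tilde f^{(1)},\dots,\tilde f^{(N)}$. Evaluate the right side of \eqref{eq:ratio} at
$\tilde f^{(j)}$ with $x=x_j$, and substitute the results into \eqref{eq:tele}.
Call the product $E$. Reject if $E$ is not an integer, and otherwise output $E$ and the
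measures.

The right side of \eqref{eq:ratio} does not change when $f$ is rescaled. So if all $\mu_j$
are area measures, then Lemma~\ref{l:ver}(b) gives $E=e(\Pi)$. This proves (b). In
particular, the branch on which every run satisfies Lemma~\ref{l:ver}(a) is not rejected,
which proves (a). Part (c) follows from Lemma~\ref{l:ver}(c).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main}, \ref{t:orders} and~\ref{t:sandwich}]
Apply Proposition~\ref{p:cert} with $k=n-r$ for Theorem~\ref{t:main}, and with $r=2$ for
the other two theorems. In each case, let $\cL\in\Sig_m$ be the language in the hypothesis.
It contains all measures in part (a) of the proposition. Also, every measure in $\cL$ that
the algorithm can output is an area measure. For the restricted form of
Theorem~\ref{t:main}, both statements use part (c).

Let $A\in\PSP$. By Theorem~\ref{t:DP}, the language $A$ is decided by a deterministic
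polynomial time machine with an oracle for $e(\Pi)$ on posets of height two. Simulate this
machine for its polynomial number of steps. Answer each query by running the algorithm of
Proposition~\ref{p:cert} and returning $E$. Accept if no run rejects, the simulation
accepts, and all measures listed along the way belong to $\cL$.

By (b), every answer on an accepting branch is correct, so the input is in $A$. Conversely,
if the input is in $A$, then (a) and (b) provide an accepting branch. The acceptance
condition is an existential guess followed by a conjunction of polynomially many instances
of $\cL$. Hence $A\in\Sig_m$. Together with Toda's theorem, this gives
\[
\PH\,\subseteq\,\PSP\,\subseteq\,\Sig_m\,\subseteq\,\PH. \qedhere
\]
\end{proof}

\section{Normal cones from the support}\label{s:skel}

\subsection{Regular points}
Call a point $u$ of a set $Y\subseteq\R^n$ \emph{regular} if $Y$ coincides, in some
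neighborhood of $u$, with an affine subspace of dimension $n-k$.

\begin{lemma}\label{l:reg}
Let $K\subset\R^n$ be a polytope, and let $1\le k<\dim K$. The connected components of the
set of regular points of $\mathrm{Sk}_k(K)$ are the relative interiors of the normal cones
of the $k$-faces of $K$. The origin is not regular.
\end{lemma}

\begin{proof}
Let $u\in\mathrm{Sk}_k(K)$ and $F:=F(K,u)$. For all small $v$, we have $F(K,u+v)=F(F,v)$.
So near $u$, the set $\mathrm{Sk}_k(K)$ coincides with $u+\mathrm{Sk}_k(F)$.

Suppose $\dim F=k$. Then $\mathrm{Sk}_k(F)$ is the orthogonal complement of the affine hull
of $F$, so $u$ is regular. In addition, all nearby points of $\mathrm{Sk}_k(K)$ are
maximized on the same face $F$.

Suppose $\dim F>k$. Since $k\ge1$, every edge of $F$ lies in a $k$-face of $F$. The edge
directions span a space of dimension greater than $k$, so $F$ has two $k$-faces that are
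not parallel. Their normal cones span two different subspaces of dimension $n-k$. Thus
$\mathrm{Sk}_k(F)$ is not contained in a subspace of dimension $n-k$. This set is invariant
under positive scaling, so the same is true of its intersection with any neighborhood of
the origin. Hence $u$ is not regular. This case includes $u=0$, where $F=K$.

We conclude that the regular points form the disjoint union of the sets
$\{u:F(K,u)=F\}$ over the $k$-faces $F$. These sets are the relative interiors of the
normal cones. Each is convex, and is open in $\mathrm{Sk}_k(K)$ by the first case.
So they are the connected components.
\end{proof}

\subsection{Proof of Lemma~\ref{l:skel}}
By \eqref{eq:area}, the set $\mathrm{Sk}_k(K)$ is the cone over the support of $S_k(K)$.
This support is nonempty, so $\dim K'\ge k$. If $\dim K'=k$, then $\mathrm{Sk}_k(K)$ is a
subspace of dimension $n-k$, by \S\ref{ss:defarea}. This is impossible because the origin
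is not regular. Hence $\dim K'\ge k+1$, and $K'$ is a polytope by Theorem~\ref{t:GS}.

We now have $\mathrm{Sk}_k(K')=\mathrm{Sk}_k(K)$. By Lemma~\ref{l:reg}, the $k$-faces of
$K$ and $K'$ have the same set of normal cones. Every face of dimension at least $k$
contains a $k$-face, so the normal cones of all such faces are exactly the faces of these
cones. The smallest of them is the orthogonal complement of the affine hull. Those of the
next dimension are the normal cones of the facets. \qed

\section{Verification lemma}\label{s:ver}

\subsection{A linear system}
The following identity is the pyramid formula for volume, applied inside each facet.
It is standard, and we include the proof to fix the normalization.

\begin{lemma}\label{l:lin}
In the notation of \S\ref{ss:defW}, we have $W(P)\,h=(d-1)\,f(P)$.
\end{lemma}

\begin{proof}
Fix $i$, and let $\pi$ be the orthogonal projection onto $u_i^\perp$. If $F_i\cap F_j$ is a
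ridge, then $\pi u_j$ is its outer normal inside $F_i$, and
$\|\pi u_j\|=\|u_i\wedge u_j\|/\|u_i\|$. Therefore,
\begin{equation}\label{eq:norm}
\frac{\vol_{d-2}(F_i\cap F_j)}{\|\pi u_j\|}\,=\,\|u_i\|\,w_{ij}\,.
\end{equation}
The unit outer normals of the polytope $F_i$, weighted by the volumes of its facets, sum to
zero. By \eqref{eq:norm}, this says $\sum_{j\ne i}w_{ij}\,\pi u_j=0$. Together with
\eqref{eq:diag}, we obtain $\sum_j w_{ij}u_j=0$.

Take a point $z\in F_i$. Its distance to the affine hull of the ridge $F_i\cap F_j$ is
$(h_j-\ip{u_j}{z})/\|\pi u_j\|$. Cut $F_i$ into pyramids with apex $z$, and use
\eqref{eq:norm}:
\[
(d-1)\,f_i\,=\,\sum_{j\ne i}w_{ij}\big(h_j-\ip{u_j}{z}\big)
\,=\,\sum_{j}w_{ij}\big(h_j-\ip{u_j}{z}\big)\,=\,\sum_j w_{ij}h_j\,.
\]
The middle equality holds because $\ip{u_i}{z}=h_i$.
\end{proof}

\subsection{The algorithm}
Let $K=P\times[-1,1]^{r-1}\times\{0\}$ and $k=d-1$. Then $\dim K=k+r$, and $K$ has
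$p+2(r-1)$ facets.

\smallskip
\emph{Step 1: list the cones.} Each $k$-face of $K$ is the intersection of some $r$ facets.
Go through all $r$-subsets of facets. Use linear programming to find the dimension of each
intersection, and the set of all facets containing it. This lists the normal cones of the
$k$-faces in polynomial time, since $r$ is fixed. Each cone is generated by facet normals
of $K$ and by the vectors $\pm e_j$ with $j>k+r$.

\smallskip
\emph{Step 2: guess the weights.} For each cone $\sigma$ on the list, guess an integer
$1\le M_\sigma\le(2n)^{2n}$, and put $q_\sigma:=M_\sigma/k!$. Reject unless the weights are
invariant under each of the $n$ coordinate reflections. Define $\mu$ by \eqref{eq:poly}.

\smallskip
\emph{Step 3: read off the data.} Let $o=(1,\dots,1)$ be a vertex of the cube
$[-1,1]^{r-1}$, and let $\eta$ be the edge through $o$ in the first direction. For a facet
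$F_i$ and a ridge $F_i\cap F_j$ of $P$, the products
\[
F_i\times\{o\}\qquad\text{and}\qquad (F_i\cap F_j)\times\eta
\]
are both $k$-faces of $K$. Denote their normal cones by $\sigma_i$ and $\sigma_{ij}$,
and put
\[
\tilde f_i\,:=\,\frac{q_{\sigma_i}\,\delta(\sigma_i)}{\|u_i\|}\,,\qquad\quad
\tilde w_{ij}\,:=\,\frac{q_{\sigma_{ij}}\,\delta(\sigma_{ij})}{2\,\|u_i\wedge u_j\|}\,.
\]
These numbers are rational and computable in polynomial time. Indeed,
$\|u_i\|/\delta(\sigma_i)$ is the index of $\Z u_i$ in $\Z^d\cap\R u_i$, and
$\|u_i\wedge u_j\|/\delta(\sigma_{ij})$ is the index of $\Z u_i+\Z u_j$ in
$\Z^d\cap(\R u_i+\R u_j)$. Let $\tilde w_{ij}:=0$ for the remaining $i\ne j$, and define
$\tilde w_{ii}$ by formula \eqref{eq:diag}. This gives a matrix $\widetilde W$.

\smallskip
\emph{Step 4: test.} Reject unless
\begin{equation}\label{eq:test}
\widetilde W\,h\,=\,(d-1)\,\tilde f.
\end{equation}
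Otherwise, output $\tilde f$ and $\mu$.

\subsection{Proof of Lemma~\ref{l:ver}}
Part (c) holds by Steps 1 and 2.

For (a), let $F$ be a $k$-face of $K$ with normal cone $\sigma$. It is a lattice polytope,
so $k!\,\vol_k(F)/\delta(\sigma)$ is a positive integer. The diameter of $F$ is at most
$2\sqrt n$, so this integer is at most $k!\,(2\sqrt n)^k\le(2n)^{2n}$. Consider the branch
on which it is chosen as $M_\sigma$, for all $\sigma$. These weights are invariant because
$K$ is unconditional. We get $\mu=S_k(K)$, $\tilde f=f(P)$ and $\widetilde W=W(P)$.
The test \eqref{eq:test} is passed by Lemma~\ref{l:lin}.

For (b), suppose that a branch outputs $\mu$, and that $\mu=S_k(K')$ for some convex body
$K'$. All weights are positive, so $\mu$ has the same support as $S_k(K)$. By
Lemma~\ref{l:skel}, after a translation $K'$ is a full-dimensional polytope in
$\R^{d+r-1}\times\{0\}$, with facet normals
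\[
u_1,\dots,u_p\in\R^d\qquad\text{and}\qquad \pm e_{d+1},\dots,\pm e_{d+r-1}\,.
\]
Therefore $K'=P'\times B\times\{0\}$. Here $B$ is a box with positive side lengths, and
\[
P'\,=\,\{x\in\R^d:\ \ip{u_i}{x}\le h_i',\ 1\le i\le p\}
\]
is a $d$-dimensional polytope in which each inequality defines a facet $F_i'$.
Let $2s$ be the length of $B$ in the first direction.

By the same lemma, the $k$-faces of $K$ and $K'$ have the same normal cones. The face of
$K'$ with normal cone $\sigma_i$ is the product of $F_i'$ and a vertex of $B$. The face
with normal cone $\sigma_{ij}$ is the product of the ridge $F_i'\cap F_j'$ and an edge of
$B$ of length $2s$. Conversely, every ridge of $P'$ gives a $k$-face of this form, so the
ridges of $P$ and $P'$ are indexed by the same pairs $\{i,j\}$.

Distinct cones on the list meet in sets of smaller dimension. We can thus compare the
densities in \eqref{eq:area} and \eqref{eq:poly} one cone at a time, and obtain
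\[
\tilde f\,=\,f(P')\qquad\text{and}\qquad \widetilde W\,=\,s\,W(P').
\]
The diagonal entries agree because \eqref{eq:diag} is linear in the other entries.

Now apply Lemma~\ref{l:lin} to $P'$, and then the test \eqref{eq:test}:
\[
W(P')\,h'\,=\,(d-1)\,f(P')\,=\,(d-1)\,\tilde f\,=\,\widetilde W\,h\,=\,W(P')\,(s\,h).
\]
So $h'-s\,h$ is in the kernel of $W(P')$. By Theorem~\ref{t:Izm}, there is $v\in\R^d$ such
that $h_i'=s\,h_i+\ip{u_i}{v}$ for all $i$. In other words, $P'=sP+v$. We conclude that
$\tilde f=f(P')=s^{d-1}f(P)$, which proves (b). \qed

\section{Linear extensions from facet volumes}\label{s:posets}

\begin{proof}[Proof of Lemma~\ref{l:ratio}]
The maximal chains of $\Pi$ are the comparable pairs and the isolated elements. So the
inequalities in the lemma define $P:=P(\Pi)$. The point $u_i/\|u_i\|^2$ satisfies the
$i$-th inequality with equality, and all of the others strictly. Hence the inequalities
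define distinct facets.

Cutting $P$ into pyramids with apex at the origin gives
\[
\vol_d P\,=\,\frac1d\,\sum_i f_i\,.
\]
Since $P$ is convex and unconditional, its orthogonal projection onto $e_x^\perp$ equals
its section by $e_x^\perp$. This section is $P(\Pi-x)$. The projections of the facets cover
almost every point of it exactly twice, so
\[
\vol_{d-1}P(\Pi-x)\,=\,\frac12\,\sum_i|\ip{u_i}{e_x}|\,f_i\,.
\]
By \eqref{eq:stanley}, we have
\[
\frac{e(\Pi)}{e(\Pi-x)}\,=\,\frac d2\cdot\frac{\vol_dP}{\vol_{d-1}P(\Pi-x)}\,.
\]
Substituting the two volume formulas gives \eqref{eq:ratio}.
\end{proof}

\section{Final remarks}\label{s:fin}

\subsection{What is not proved}
Our results are conditional on the hierarchy not collapsing, and they need the order $k$ to
grow. They say nothing about a fixed dimension or a fixed order. The first case that
remains is $k=2$, $n=4$.

The results also concern exact data, with weights that have polynomially many digits.
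Volumes of faces can be approximated in randomized polynomial time \cite{DFK}, so our
reduction gives no hardness for approximate solvability. Nor does it exclude useful
criteria for smooth densities, or criteria stated in terms of quantities that are
themselves hard to compute. It shows that any criterion valid for all measures must be
hard to check on some polyhedral ones.

\subsection{A small example}
The nonlinearity behind the theorem is visible in $\R^4$, compare \cite{GS}. Give weight
$q_{ij}$ to the four coordinate quadrants in the plane of $e_i$ and $e_j$. The resulting
measure of order two is balanced for every choice of the six weights. By
Lemma~\ref{l:skel}, a solution must be a box. A box with sides $a_1,\dots,a_4$ has
$q_{12}=a_3a_4$, and so on. It follows that a solution exists if and only if
\[
q_{12}\,q_{34}\,=\,q_{13}\,q_{24}\,=\,q_{14}\,q_{23}\,.
\]
Already here there are more weights than the body has parameters. In high dimension,
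the relations among the weights encode the counting of linear extensions.

\subsection{Powers of nef divisors}
For a lattice polytope, the integers $k!\,q_\sigma$ form the \emph{Minkowski weight} of the
$k$-th power of the corresponding nef toric divisor \cite{FS}. Apply
Theorem~\ref{t:sandwich} to the set of area measures of lattice polytopes. It shows that
for intermediate $k$, the weighted fans that arise as such powers cannot be recognized in
$\PH$, unless $\PH$ collapses.

\subsection{Deterministic reductions}
Our reduction is nondeterministic, because the correct weights have to be guessed.
We do not know whether $\CM_{n-2}$ is $\NP$-hard or $\coNP$-hard under deterministic
reductions. We also do not know whether Theorem~\ref{t:main} remains true when the weights
are written in unary.

\end{document}
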